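\documentclass{lmcs}

\keywords{Quantum Computing, Coherent Control, Kraus Operators, Full Abstraction}

\usepackage{hyperref,amsmath,amssymb,stmaryrd,mathrsfs}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\tb}[1]{\text{\textnormal{\textbf{\texttt{#1}}}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\q}{\mathtt{q}}
\newcommand{\qr}{\mathtt{r}}
\newcommand{\Kr}{\mathbf{K}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\Skip}{\tb{skip}}
\newcommand{\New}[1]{\tb{new qbit}\ #1}
\newcommand{\Disc}[1]{\tb{discard}\ #1}
\newcommand{\Meas}[3]{\tb{meas}\ #1\ (0\to #2,1\to #3)}
\newcommand{\Qcase}[3]{\tb{qcase}\ #1\ (0\to #2,1\to #3)}
\newcommand{\While}[2]{\tb{while}\ #1\ \tb{do}\ #2}
\newcommand{\step}[1]{\xrightarrow{#1}}

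\begin{document}

\title[A Short Proof of Full Abstraction for Quantum Control]{A Short Proof of Full Abstraction for Quantum Control and General Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barsse, P\'echoux, and Perdrix have introduced a language that combines coherent control, measurement, and while loops, and have shown that its interpretation by coherent quantum operations is fully abstract. We give a short, self-contained proof of this theorem for the whole language. The executions of a program form a countable family of Kraus operators that does not depend on the input state. Summing this family shows at once that the denotational semantics is well defined, that it is adequate, and that it ignores unused variables. An explicit finite set of contexts, whose gates are single-qubit Clifford gates, then reads the denotation off probabilities of termination. The argument needs neither domain theory nor circuit synthesis. It also repairs the construction of least fixed points, which relied on a least element that the semantic domain does not have. We include a short, separate proof of universality.
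\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and Motivations}

A \emph{quantum case} runs two programs in superposition, according to the state of a control qubit. Its effect is not determined by the completely positive maps of the two branches~\cite{Oi,BP}, so the usual semantics of measurement and loops~\cite{QPL} cannot accommodate it. Barsse, P\'echoux, and Perdrix~\cite{BPP} overcome this obstacle by interpreting a program as a pair $(\mathcal C,F)$, where $\mathcal C$ is a quantum operation and the operator $F$ describes a distinguished \emph{default} execution. Their development culminates in \emph{full abstraction}: two programs denote the same pair exactly when they terminate with the same probability in every context.

Their proof has several layers. Loops are interpreted by establishing directed completeness for three successive orders, followed by Scott continuity. The operational semantics is analyzed in an extended language with bounded loops. A further induction, with a passage to the limit, deals with unused variables. Finally, programs are separated by a case analysis that uses diagonalization and the synthesis of arbitrary unitaries~\cite{Barenco}. We show that these layers can be removed.

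\subsection{Contributions}

We keep the language, the two semantics, and the observational equivalence of~\cite{BPP}, and assume none of the results of that paper. We prove the following.
\begin{itemize}
\item Full abstraction (Theorem~\ref{thm:fa}), our main objective. The proof consists of Lemma~\ref{lem:family}, Proposition~\ref{prop:sum}, and Section~\ref{sec:main}. It uses only matrix algebra and absolutely convergent series. It also shows that $3\cdot4^{N}$ explicit contexts suffice, where $N$ is the number of input qubits plus the number of output qubits (Corollary~\ref{cor:tests}).
\item Adequacy (Theorem~\ref{thm:adequacy}), which is obtained along the way and needs no induction of its own.
\item Universality (Theorem~\ref{thm:univ}), the remaining theorem of~\cite{BPP}. Nothing else depends on it.
\end{itemize}
Table~\ref{tab:compare} compares the two proofs of full abstraction. Ours also avoids an incorrect step of the original, namely the assertion that $(0,0)$ is the least coherent quantum operation (Remark~\ref{rem:bottom}).

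\begin{table}[h]
\small
\begin{tabular}{p{0.19\textwidth}p{0.41\textwidth}p{0.30\textwidth}}
\hline
Step & In~\cite{BPP} (extended version) & Here\\
\hline
Probabilities & Bounded loops (3.2) & Lemma~\ref{lem:family}\\
Existence of $\sem S$ & Directed completeness, closure lemmas, Scott continuity (4.1--4.4, 4.7--4.9, 4.11, 4.12, 4.14) & Summing a series (Proposition~\ref{prop:sum})\\
Adequacy & Nested inductions, bounded loops (6.1) & Read off the same series\\
Unused variables & Three lemmas and a limit (7.5--7.7) & Read off the same series\\
Separation & Two cases, diagonalization, unitary synthesis (5.4, 7.4) & Equation~\eqref{eq:tests}\\
\hline
\end{tabular}
\caption{The Two Proofs of Full Abstraction}
\label{tab:compare}
\end{table}

\subsection{Overview}

The operational rules are linear and place no condition on the state: even an outcome of probability zero has a derivation. The derivations for a program can therefore be indexed once and for all, the $i$-th one applying an operator $K_i$ and carrying a bit $\nu_i$. We show that the denotation of the program is
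\[
\Bigl(\sum\nolimits_i K_i(\cdot)K_i^\dag,\ \sum\nolimits_i\nu_iK_i\Bigr).
\]
For a loop, this formula supplies the fixed point as a geometric series, and it only remains to check that it is the least one.

To observe a program, we first \emph{close} it, by preparing a product state on its inputs and postselecting a product state on its outputs. Its denotation becomes a pair of numbers $(c,f)$. The number $c$ is the probability of termination, and $f$ is revealed by interference with $\Skip$. These numbers are the coordinates of $(\mathcal C,F)$.

\subsection{Related Work}

Kraus operators were used to interpret quantum conditionals in~\cite{YYF,BP}. Vacuum extensions, and the Kraus operators of a superposition of channels, come from~\cite{CK}; transformation matrices from~\cite{Abbott}; and decompositions with a pinned operator from~\cite{VC}. The authors of~\cite{BPP} point out the analogy between pinned operators and default transitions, and use Kraus operators to check that the quantum case preserves their domain.

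Two recent works are close to our first step. Hirata and Tsukada~\cite[Appendix~D]{HT} recast the denotational semantics of~\cite{BPP} in terms of lists of Kraus operators with a specified first element; their own full abstraction theorem concerns a different language. De Muelenaere, Sabry, and Kogge~\cite{MSK} match transitions with Kraus operators for a loop-free variant with other coefficients. Thus we do not claim the Kraus reading of programs as new. Our contribution is to let it replace the order-theoretic development, loops included, and to combine it with tests on closed programs. We know of no earlier proof of full abstraction for this language other than that of~\cite{BPP}.

The remaining ingredients also have precedents. The series for a loop appears in~\cite{QPL}. Our contexts perform process tomography~\cite{CN} and the standard Hadamard test, and the use of definable spanning sets to prove full abstraction is familiar from~\cite{SV}. That interference reveals a distinguished Kraus operator goes back to~\cite{Oi}, and is used to characterize observational equivalence of channels in~\cite{PBS}. Postselection by divergence is already used in~\cite{BPP}. Our proof of universality streamlines the dilation argument of~\cite{QPL,BPP}, with a decomposition of unitaries taken from~\cite{SBM}.

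Section~\ref{sec:syntax} recalls the language. Sections~\ref{sec:op} and~\ref{sec:den} recall its two semantics and express each of them through Kraus families. Sections~\ref{sec:univ}, \ref{sec:adequacy}, and~\ref{sec:fa} prove universality, adequacy, and full abstraction.

\section{A Programming Language for Quantum Control}
\label{sec:syntax}

\subsection{Syntax}

The statements of~\cite{BPP} are generated by the following grammar, where $\q$ ranges over an infinite set of variables and $U$ over single-qubit unitaries:
\begin{align*}
S::={}&\Skip\mid\New\q\mid\Disc\q\mid\q{*}{=}U\mid S_0;S_1\mid\While\q{S_0}\\
&\mid\Meas\q{S_0}{S_1}\mid\Qcase\q{S_0}{S_1}.
\end{align*}
We write $\Var(S)$ for the set of variables occurring in $S$. An \emph{environment} is a finite set of variables. The notation $\Gamma,\Delta$ stands for a union and presupposes that it is disjoint.

\subsection{Well-Formedness}

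A \emph{program} $(\Gamma;S)$ is well formed if some judgment $\Gamma\vdash S\triangleright\Delta$ follows from the rules of Figure~\ref{fig:wf}. The derivation and the output environment $\Gamma^S\triangleq\Delta$ are then unique. All programs below are well formed. The \emph{bound variables} are $\mathrm{BV}(S)\triangleq\Var(S)\setminus(\Gamma\cup\Gamma^S)$.

\begin{figure}[h]
\hrulefill\small
\begin{gather*}
\Gamma\vdash\Skip\triangleright\Gamma\qquad
\Gamma\vdash\New\q\triangleright\q,\Gamma\qquad
\q,\Gamma\vdash\Disc\q\triangleright\Gamma\qquad
\q,\Gamma\vdash\q{*}{=}U\triangleright\q,\Gamma\\[1ex]
\frac{\Gamma\vdash S_0\triangleright\Theta\quad\Theta\vdash S_1\triangleright\Delta}{\Gamma\vdash S_0;S_1\triangleright\Delta}\qquad
\frac{\q,\Gamma\vdash S_0\triangleright\Delta\quad\q,\Gamma\vdash S_1\triangleright\Delta}{\q,\Gamma\vdash\Meas\q{S_0}{S_1}\triangleright\Delta}\\[1ex]
\frac{\q,\Gamma\vdash S_0\triangleright\q,\Gamma}{\q,\Gamma\vdash\While\q{S_0}\triangleright\q,\Gamma}\qquad
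\frac{\Gamma\vdash S_0\triangleright\Delta\quad\Gamma\vdash S_1\triangleright\Delta\quad\q\notin\Var(S_0)\cup\Var(S_1)}{\q,\Gamma\vdash\Qcase\q{S_0}{S_1}\triangleright\q,\Delta}
\end{gather*}
\hrulefill
\caption{Well-Formedness Rules of~\cite{BPP}}
\label{fig:wf}
\end{figure}

\section{Operational Semantics}
\label{sec:op}

\subsection{States and Transitions}

Let $\Hilb_\Gamma\triangleq\bigotimes_{\q\in\Gamma}\mathbb C^2$, with tensor factors identified by their names; thus $\Hilb_\emptyset=\mathbb C$. A \emph{state} is a vector of norm at most $1$. The operator $U_\q$ applies $U$ to the factor $\q$. For $\ket u\in\mathbb C^2$, the operator $\ket u_\q:\Hilb_\Gamma\to\Hilb_{\q,\Gamma}$ adjoins the factor $\ket u$, and $\bra u_\q$ is its adjoint. When the control variable $\q$ is understood, we put $P_k\triangleq\ket k_\q\bra k_\q$ and write operators as $2\times2$ block matrices indexed by the value of $\q$.

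Figure~\ref{fig:op} defines transitions $[S,\ket\psi]\step\nu\ket{\psi'}$, where $\ket\psi\in\Hilb_\Gamma$, $\ket{\psi'}\in\Hilb_{\Gamma^S}$, and the bit $\nu$ equals $1$ on default transitions. Environments are left implicit. We read the rules on arbitrary vectors. By Lemma~\ref{lem:family} transitions do not increase norms, so a derivation that starts from a state involves only states, as in~\cite{BPP}.

\begin{figure}[h]
\hrulefill\small
\begin{gather*}
[\Skip,\ket\psi]\step1\ket\psi\qquad
[\New\q,\ket\psi]\step1\ket0_\q\ket\psi\qquad
[\q{*}{=}U,\ket\psi]\step1U_\q\ket\psi\\
{}[\Disc\q,\ket\psi]\step1\bra0_\q\ket\psi\qquad
[\Disc\q,\ket\psi]\step0\bra1_\q\ket\psi\\[1ex]
\frac{[S_0,\ket\psi]\step\nu\ket{\psi'}\quad[S_1,\ket{\psi'}]\step\mu\ket{\psi''}}{[S_0;S_1,\ket\psi]\step{\nu\mu}\ket{\psi''}}\,(\mathrm S)\\[1ex]
\frac{[S_0,P_0\ket\psi]\step\nu\ket{\psi'}}{[\Meas\q{S_0}{S_1},\ket\psi]\step\nu\ket{\psi'}}\qquad
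\frac{[S_1,P_1\ket\psi]\step\mu\ket{\psi'}}{[\Meas\q{S_0}{S_1},\ket\psi]\step0\ket{\psi'}}\\[1ex]
\frac{}{[\While\q{S_0},\ket\psi]\step1P_0\ket\psi}\,(\mathrm W_0)\qquad
\frac{[S_0;\While\q{S_0},P_1\ket\psi]\step\nu\ket{\psi'}}{[\While\q{S_0},\ket\psi]\step0\ket{\psi'}}\,(\mathrm W_1)\\[1ex]
\frac{[S_0,\bra0_\q\ket\psi]\step\nu\ket{\psi_0}\quad[S_1,\bra1_\q\ket\psi]\step\mu\ket{\psi_1}}{[\Qcase\q{S_0}{S_1},\ket\psi]\step{\nu\mu}\mu\ket0_\q\ket{\psi_0}+\nu\ket1_\q\ket{\psi_1}}
\end{gather*}
\hrulefill
\caption{Operational Semantics of~\cite{BPP}}
\label{fig:op}
\end{figure}

The \emph{output multiset} $\mathscr M(S,\ket\psi)$ has one copy of $(\ket{\psi'},\nu)$ for each derivation of $[S,\ket\psi]\step\nu\ket{\psi'}$, except that copies of $(0,0)$ are omitted. For $\ket\psi\neq0$, the \emph{probability of termination} $p(S,\ket\psi)$ is the sum of $\|\ket{\psi'}\|^2/\|\ket\psi\|^2$ over this multiset.

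\subsection{Kraus Families}

Erasing the input vector from the rules leads to the following definition.

\begin{defi}[Kraus family]
\label{def:family}
To a program $(\Gamma;S)$ we associate a countable indexed family $\Kr(S)$ of pairs, each made of an operator $\Hilb_\Gamma\to\Hilb_{\Gamma^S}$ and a bit. For atomic statements,
\begin{align*}
\Kr(\Skip)&\triangleq\{(I,1)\},&\Kr(\New\q)&\triangleq\{(\ket0_\q,1)\},\\
\Kr(\q{*}{=}U)&\triangleq\{(U_\q,1)\},&\Kr(\Disc\q)&\triangleq\{(\bra0_\q,1),(\bra1_\q,0)\}.
\end{align*}
If $\Kr(S_0)=\{(K_i,\nu_i)\}_i$ and $\Kr(S_1)=\{(L_j,\mu_j)\}_j$, then
\begin{align*}
\Kr(S_0;S_1)&\triangleq\{(L_jK_i,\nu_i\mu_j)\}_{i,j},\\
\Kr(\Meas\q{S_0}{S_1})&\triangleq\{(K_iP_0,\nu_i)\}_i\uplus\{(L_jP_1,0)\}_j,\\
\Kr(\Qcase\q{S_0}{S_1})&\triangleq\{(\diag(\mu_jK_i,\nu_iL_j),\nu_i\mu_j)\}_{i,j},\\
\Kr(\While\q{S_0})&\triangleq\{(P_0,1)\}\uplus\{(P_0K_{i_n}P_1\cdots K_{i_1}P_1,0)\}_{n\geq1,\,i_1,\dots,i_n}.
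\end{align*}
\end{defi}

\begin{lem}
\label{lem:family}
Let $(\Gamma;S)$ be a program with $\Kr(S)=\{(K_i,\nu_i)\}_i$. For all $\ket\psi\in\Hilb_\Gamma$:
\begin{enumerate}
\item the derivations from $[S,\ket\psi]$ are in bijection with the indices $i$, and the $i$-th derivation concludes $[S,\ket\psi]\step{\nu_i}K_i\ket\psi$;
\item exactly one index satisfies $\nu_i=1$;
\item $\sum_i\|K_i\ket\psi\|^2\leq\|\ket\psi\|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
We use structural induction, with the notation of Definition~\ref{def:family} for the substatements. The atomic cases are immediate, and so is (2) in every clause.

For (1), a derivation consists of a last rule and of derivations of its premises. The clauses for sequence, $\tb{meas}$, and $\tb{qcase}$ list these choices. A derivation for a loop is finite. Read from the root, it applies $(\mathrm W_1)$ and $(\mathrm S)$ some number $n\geq0$ of times, each time with a derivation for the body, and ends with $(\mathrm W_0)$. This is the last clause.

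For (3), in a sequence we sum over $j$ and then over $i$. For $\tb{meas}$, the sum is at most $\|P_0\ket\psi\|^2+\|P_1\ket\psi\|^2=\|\ket\psi\|^2$. The same bound holds for $\tb{qcase}$, where by (2) the sum equals $\sum_i\|K_i\bra0_\q\ket\psi\|^2+\sum_j\|L_j\bra1_\q\ket\psi\|^2$. For a loop, let $s_N(\ket\psi)$ be the part of the sum with fewer than $N$ iterations. Then $s_0=0$ and, by induction on $N$,
\[
s_{N+1}(\ket\psi)=\|P_0\ket\psi\|^2+\sum\nolimits_is_N(K_iP_1\ket\psi)
\leq\|P_0\ket\psi\|^2+\sum\nolimits_i\|K_iP_1\ket\psi\|^2\leq\|\ket\psi\|^2.
\]
The whole sum is $\sup_Ns_N(\ket\psi)$.
\end{proof}

\section{Denotational Semantics}
\label{sec:den}

\subsection{Coherent Quantum Operations}

A \emph{quantum operation} is a completely positive (CP), trace non-increasing linear map between spaces of operators. Maps of the form $K(\cdot)K^\dag$ are CP, and so are sums, composites, and limits of CP maps.

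\begin{defi}[Coherent quantum operations~\cite{BPP}]
A \emph{coherent quantum operation} from $\Hilb_\Gamma$ to $\Hilb_\Delta$ consists of a quantum operation $\mathcal C$ and an operator $F$, both from $\Hilb_\Gamma$ to $\Hilb_\Delta$, such that the \emph{vacuum extension}
\[
\tilde{\mathcal C}^F:\begin{pmatrix}\rho&x\\y&t\end{pmatrix}\mapsto\begin{pmatrix}\mathcal C(\rho)&Fx\\yF^\dag&t\end{pmatrix}
\]
is a quantum operation from $\Hilb_\Gamma\oplus\mathbb C$ to $\Hilb_\Delta\oplus\mathbb C$. These pairs are ordered by setting $(\mathcal C,F)\sqsubseteq(\mathcal D,G)$ when $\tilde{\mathcal D}^G-\tilde{\mathcal C}^F$ is CP.
\end{defi}

We abbreviate $\pure(K)\triangleq(K(\cdot)K^\dag,K)$ and $\mathcal P_k\triangleq P_k(\cdot)P_k$, and write $\Tr_\q$ for the partial trace.

\subsection{Interpretation of Programs}

Figure~\ref{fig:den} gives the interpretation $\sem S_\Gamma$, with the auxiliary operators of~\cite{BPP} written out. There, $\mathrm{lfp}(\mathscr F)$ is the $\sqsubseteq$-least coherent quantum operation fixed by $\mathscr F$. Its existence is part of the next statement.

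\begin{figure}[h]
\hrulefill\small
\begin{align*}
\sem\Skip&\triangleq\pure(I)&\sem{\New\q}&\triangleq\pure(\ket0_\q)\\
\sem{\q{*}{=}U}&\triangleq\pure(U_\q)&\sem{\Disc\q}&\triangleq(\Tr_\q,\bra0_\q)
\end{align*}
\begin{align*}
\sem{S_0;S_1}&\triangleq(\mathcal C_1\circ\mathcal C_0,\ F_1F_0)\\
\sem{\Meas\q{S_0}{S_1}}&\triangleq(\mathcal C_0\circ\mathcal P_0+\mathcal C_1\circ\mathcal P_1,\ F_0P_0)\\
\sem{\Qcase\q{S_0}{S_1}}&\triangleq\left(\rho\mapsto\begin{pmatrix}\mathcal C_0(\rho_{00})&F_0\rho_{01}F_1^\dag\\F_1\rho_{10}F_0^\dag&\mathcal C_1(\rho_{11})\end{pmatrix},\ \diag(F_0,F_1)\right)\\
\sem{\While\q{S_0}}&\triangleq\mathrm{lfp}(\mathscr F),\quad\text{where }\mathscr F(\mathcal E,G)\triangleq(\mathcal P_0+\mathcal E\circ\mathcal C_0\circ\mathcal P_1,\ P_0)
\end{align*}
\hrulefill
\caption{Denotational Semantics of~\cite{BPP}, with $\sem{S_k}=(\mathcal C_k,F_k)$}
\label{fig:den}
\end{figure}

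\begin{prop}
\label{prop:sum}
For every program $(\Gamma;S)$, the interpretation $\sem S_\Gamma$ is a well-defined coherent quantum operation. If $\Kr(S)=\{(K_i,\nu_i)\}_i$, then
\begin{equation}
\label{eq:sum}
\sem S_\Gamma=\Bigl(\sum\nolimits_iK_i(\cdot)K_i^\dag,\ \sum\nolimits_i\nu_iK_i\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Summing Lemma~\ref{lem:family}(3) over an orthonormal basis gives $\sum_i\Tr(K_i^\dag K_i)<\infty$. Hence the series converge absolutely and can be regrouped freely. The right-hand side of~\eqref{eq:sum} is a coherent quantum operation: by Lemma~\ref{lem:family}(2) its vacuum extension is the CP map $\sum_i(K_i\oplus\nu_i)(\cdot)(K_i\oplus\nu_i)^\dag$, and by Lemma~\ref{lem:family}(3) traces do not increase.

It remains to prove~\eqref{eq:sum}, by structural induction and with the notation of Definition~\ref{def:family}. For atomic statements it is the definition, and for sequence and $\tb{meas}$ it is the distributivity of composition over sums. For $\tb{qcase}$, the first component of the right-hand side sends $\rho$ to
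\[
\sum_{i,j}\begin{pmatrix}\mu_jK_i\rho_{00}K_i^\dag&\nu_i\mu_jK_i\rho_{01}L_j^\dag\\\nu_i\mu_jL_j\rho_{10}K_i^\dag&\nu_iL_j\rho_{11}L_j^\dag\end{pmatrix}
=\begin{pmatrix}\mathcal C_0(\rho_{00})&F_0\rho_{01}F_1^\dag\\F_1\rho_{10}F_0^\dag&\mathcal C_1(\rho_{11})\end{pmatrix},
\]
because $\sum_i\nu_i=\sum_j\mu_j=1$. The second component is $\diag(F_0,F_1)$.

For a loop, put $\mathcal T\triangleq\mathcal C_0\circ\mathcal P_1$. Grouped by number of iterations, the right-hand side is $(\mathcal W,P_0)$ with $\mathcal W=\sum_{n\geq0}\mathcal P_0\circ\mathcal T^n$. It is a fixed point of $\mathscr F$, since $\mathcal W=\mathcal P_0+\mathcal W\circ\mathcal T$. Let $(\mathcal E,G)$ be any coherent quantum operation fixed by $\mathscr F$. Then $G=P_0$, and unfolding the equation $N$ times gives
\[
\mathcal E-\sum\nolimits_{n<N}\mathcal P_0\circ\mathcal T^n=\mathcal E\circ\mathcal T^N.
\]
These maps are CP, hence so is their limit $\mathcal E-\mathcal W$. The map $\tilde{\mathcal E}^{P_0}-\tilde{\mathcal W}^{P_0}$ applies $\mathcal E-\mathcal W$ to the upper left block and erases the other blocks, so it is CP too. Thus $(\mathcal W,P_0)\sqsubseteq(\mathcal E,G)$.
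\end{proof}

\begin{rem}
\label{rem:bottom}
In~\cite[Propositions~4.11 and~4.14]{BPP}, the fixed point is obtained by iteration from $(0,0)$, which is stated to be the least element. In fact there is no least element, because $(\mathcal C,F)\sqsubseteq(\mathcal D,G)$ forces $F=G$. Indeed, for $v=\ket\psi\oplus1$, the positive matrix $(\tilde{\mathcal D}^G-\tilde{\mathcal C}^F)(vv^\dag)$ has lower right entry $0$, so its upper right block $(G-F)\ket\psi$ vanishes. The semantics is unaffected: the least fixed point exists by Proposition~\ref{prop:sum}, and it is the limit of the iterates $\mathscr F^N(0,0)=(\sum_{n<N}\mathcal P_0\circ\mathcal T^n,P_0)$, $N\geq1$.
\end{rem}

\begin{exa}[Preparation and postselection]
\label{ex:post}
As $P_0P_1=0$, Equation~\eqref{eq:sum} gives $\sem{\While\q\Skip}=\pure(P_0)$. Therefore, for a unit vector $\ket u=U\ket0$, the statements
\[
\mathrm{PREP}^\q_u\triangleq\New\q;\ \q{*}{=}U,\qquad
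\mathrm{POST}^\q_u\triangleq\q{*}{=}U^\dag;\ (\While\q\Skip);\ \Disc\q
\]
denote $\pure(\ket u_\q)$ and $\pure(\bra u_\q)$, respectively.
\end{exa}

\section{Universality}
\label{sec:univ}

This section is not used in the rest of the paper.

\begin{thm}[Universality]
\label{thm:univ}
Every coherent quantum operation $(\mathcal C,F)$ from $\Hilb_\Gamma$ to $\Hilb_\Delta$ equals $\sem S_\Gamma$ for some $S$ with $\Gamma\vdash S\triangleright\Delta$.
\end{thm}

We use two facts of linear algebra. First, every CP map between finite-dimensional spaces is a finite sum of maps $K(\cdot)K^\dag$~\cite{Choi}. Second, by the cosine--sine decomposition~\cite{PW}, every unitary of size $2d$ is a product of three unitaries
\[
\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix}\begin{pmatrix}D&-D'\\D'&D\end{pmatrix}\begin{pmatrix}B_0&0\\0&B_1\end{pmatrix},
\]
with blocks of size $d$, where $D$ and $D'$ are diagonal.

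\begin{lem}
\label{lem:unitary}
For every unitary $U$ on $\Hilb_\Omega$, with $\Omega\neq\emptyset$, there is a statement $\Omega\vdash S_U\triangleright\Omega$ such that $\Var(S_U)\subseteq\Omega$ and $\sem{S_U}_\Omega=\pure(U)$.
\end{lem}
\begin{proof}
We use induction on $|\Omega|$. Single-qubit unitaries are primitive. For $|\Omega|\geq2$, the outer factors above are block diagonal with respect to the first qubit, and the middle factor with respect to the second. A unitary that equals $\diag(U_0,U_1)$ with respect to $\q$ is implemented by $\Qcase\q{S_{U_0}}{S_{U_1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The map $\tilde{\mathcal C}^F$ sends each diagonal block into the corresponding block. By positivity, so does each term of a Kraus decomposition, whose operators therefore have the form $K_i\oplus a_i$, $1\leq i\leq m$. Comparing blocks gives $\mathcal C=\sum_iK_i(\cdot)K_i^\dag$, $F=\sum_i\bar a_iK_i$, and $\sum_i|a_i|^2=1$. Put $L_0\triangleq F$ and $L_i\triangleq K_i-a_iF$. Expanding the products shows that $\mathcal C=\sum_{i=0}^mL_i(\cdot)L_i^\dag$.

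Write the positive operator $I-\sum_{i=0}^mL_i^\dag L_i$ as $\sum_{i=m+1}^n\ket{v_i}\bra{v_i}$, and put $L_i\triangleq\ket{0\cdots0}\bra{v_i}$ for $m<i\leq n$, so that $\sum_{i=0}^nL_i^\dag L_i=I$. Choose an environment $\Omega=E,\Delta$ containing $\Gamma$, and a variable $\qr\in E$. For $E$ large enough, $\Hilb_E$ has distinct computational basis vectors $\ket{e_0}=\ket{0\cdots0},\ket{e_1},\dots,\ket{e_n}$ such that $\qr$ has value $0$ in $e_i$ exactly when $i\leq m$.

The isometry $\sum_{i=0}^n\ket{e_i}\otimes L_i:\Hilb_\Gamma\to\Hilb_\Omega$ can be written $U(\ket{0\cdots0}_{\Omega\setminus\Gamma}\otimes I)$ with $U$ unitary. Hence allocating the variables of $\Omega\setminus\Gamma$ and running $S_U;\While\qr\Skip$ denotes $\pure(\sum_{i\leq m}\ket{e_i}\otimes L_i)$. Discarding the variables of $E$ then yields $(\sum_{i\leq m}L_i(\cdot)L_i^\dag,L_0)=(\mathcal C,F)$.
\end{proof}

\section{Adequacy}
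\label{sec:adequacy}

Both semantics have been expressed through the same family, so they agree.

\begin{thm}[Adequacy]
\label{thm:adequacy}
If $\sem S_\Gamma=(\mathcal C,F)$ and $\mathscr M(S,\ket\psi)=\{(\ket{\psi_i},\nu_i)\}_i$ for a state $\ket\psi\in\Hilb_\Gamma$, then
\[
\mathcal C(\ket\psi\bra\psi)=\sum\nolimits_i\ket{\psi_i}\bra{\psi_i}\qquad\text{and}\qquad F\ket\psi=\sum\nolimits_i\nu_i\ket{\psi_i}.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:family}, the multiset is $\{(K_i\ket\psi,\nu_i)\}_i$ without the pairs $(0,0)$, which contribute to neither sum. Apply~\eqref{eq:sum}.
\end{proof}

Call $S$ \emph{closed} if $\emptyset\vdash S\triangleright\emptyset$, and write $p(S)$ for its probability of termination on the input $1\in\mathbb C$. Its denotation is a pair of scalars, and adequacy gives
\begin{equation}
\label{eq:closed}
\sem S_\emptyset=(c,f)\quad\Longrightarrow\quad p(S)=c.
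\end{equation}

\section{Full Abstraction}
\label{sec:fa}

\subsection{Observational Equivalence}

A \emph{context} $C$ is built like a statement, with exactly one occurrence of a hole $[\cdot]^{\Gamma\to\Delta}$. The hole contributes nothing to $\Var(C)$ and is typed by the axioms $\Gamma,\Sigma\vdash[\cdot]^{\Gamma\to\Delta}\triangleright\Delta,\Sigma$. Filling it with $S$ gives $C[S]$.

\begin{defi}[Observational equivalence~\cite{BPP}]
A context $C$ with hole $[\cdot]^{\Gamma\to\Delta}$ is \emph{compatible} with $(\Gamma;S)$ if $\Delta=\Gamma^S$, $\emptyset\vdash C\triangleright\emptyset$, and $\mathrm{BV}(S)\cap\Var(C)=\emptyset$. For programs with $\Gamma^S=\Gamma^{S'}$, we write $(\Gamma;S)\approx(\Gamma;S')$ if $p(C[S])=p(C[S'])$ for every $C$ compatible with both.
\end{defi}

\subsection{Main Result}
\label{sec:main}

\begin{thm}[Full abstraction]
\label{thm:fa}
Let $\Gamma\vdash S\triangleright\Delta$ and $\Gamma\vdash S'\triangleright\Delta$. Then
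\[
(\Gamma;S)\approx(\Gamma;S')\quad\text{if and only if}\quad\sem S_\Gamma=\sem{S'}_\Gamma.
\]
\end{thm}

We first record the effect of filling a hole.

\begin{lem}
\label{lem:plug}
If $C$ is compatible with $(\Gamma;S)$, then $C[S]$ is closed, and $\sem{C[S]}_\emptyset$ depends only on $C$ and $\sem S_\Gamma$.
\end{lem}
\begin{proof}
Fix a derivation of $\emptyset\vdash C\triangleright\emptyset$, in which the hole is typed $\Gamma,\Sigma\vdash[\cdot]\triangleright\Delta,\Sigma$. We first rule out clashes of names. By induction on the typing rules, a statement only creates or deletes variables that it mentions. Likewise, a variable not mentioned in a subcontext belongs to its input (resp.\ output) environment if and only if it belongs to that of the hole. Applied to $C$, this gives $\Sigma\subseteq\Var(C)$. Applied to the branch of a $\tb{qcase}$ containing the hole, it shows that the control variable is not in $\Gamma\cup\Delta$. So these control variables, and the variables of $\Sigma$, all lie in $\Var(C)\setminus(\Gamma\cup\Delta)$. By compatibility, none of them occurs in $S$.

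We can thus add $\Sigma$ to every environment in the derivation of $\Gamma\vdash S\triangleright\Delta$ and substitute the result for the hole, which shows that $C[S]$ is closed. In each clause of Definition~\ref{def:family}, adding $\Sigma$ tensors all operators with $I_\Sigma$. By~\eqref{eq:sum}, if $\sem S_\Gamma=(\mathcal C,F)$ then $\sem S_{\Gamma,\Sigma}=(\mathcal C\otimes\mathrm{id},F\otimes I_\Sigma)$. This determines $\sem{C[S]}_\emptyset$, since the clauses of Figure~\ref{fig:den} use substatements only through their denotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}]
If the denotations are equal, the programs are equivalent by Lemma~\ref{lem:plug} and~\eqref{eq:closed}.

For the converse, we recover $\sem S_\Gamma=(\mathcal C,F)$ from probabilities of termination. Put $\ket{+_\omega}\triangleq(\ket0+\omega\ket1)/\sqrt2$ for $\omega\in\{1,\mathrm i\}$. Let $\ket\psi\in\Hilb_\Gamma$ and $\ket\phi\in\Hilb_\Delta$ range over tensor products of the four vectors $\ket0,\ket1,\ket{+_1},\ket{+_{\mathrm i}}$. Define $\mathrm{PREP}_\psi$ and $\mathrm{POST}_\phi$ by applying Example~\ref{ex:post} to each qubit in turn; for an empty environment, the vector is $1$ and the statement is $\Skip$. Take $\qr$ outside $\Gamma\cup\Delta\cup\Var(S)\cup\Var(S')$ and consider
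\begin{align*}
A&\triangleq\mathrm{PREP}_\psi;\ [\cdot]^{\Gamma\to\Delta};\ \mathrm{POST}_\phi,\\
B_\omega&\triangleq\mathrm{PREP}^\qr_{+_\omega};\ \Qcase\qr\Skip A;\ \mathrm{POST}^\qr_{+_1}.
\end{align*}
These contexts are typed from $\emptyset$ to $\emptyset$ and mention only $\qr$ and variables of $\Gamma\cup\Delta$, so they are compatible with both programs. By Example~\ref{ex:post}, $\sem{A[S]}_\emptyset=(c,f)$, where
\[
c=\bra\phi\,\mathcal C(\ket\psi\bra\psi)\,\ket\phi,\qquad f=\bra\phi F\ket\psi.
\]
In $B_\omega[S]$, the quantum case acts on the density matrix of $\qr$ as
\[
\frac12\begin{pmatrix}1&\bar\omega\\\omega&1\end{pmatrix}\longmapsto\frac12\begin{pmatrix}1&\overline{\omega f}\\\omega f&c\end{pmatrix},
\]
and the last statement applies $\bra{+_1}(\cdot)\ket{+_1}$. Hence, by~\eqref{eq:closed},
\begin{equation}
\label{eq:tests}
p(A[S])=c,\qquad p(B_\omega[S])=\frac{1+c+2\,\mathrm{Re}(\omega f)}4.
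\end{equation}
These three probabilities determine $c$ and $f$. As $\ket\psi$ and $\ket\phi$ vary, the numbers $f$ include all matrix entries of $F$. The projectors onto our four vectors are $(I\pm Z)/2$, $(I+X)/2$, and $(I+Y)/2$, with $X,Y,Z$ the Pauli matrices. They span the $2\times2$ matrices, so their tensor products span all operators on $\Hilb_\Gamma$ and on $\Hilb_\Delta$. The numbers $c$ therefore determine the bilinear form $(M,\rho)\mapsto\Tr(M\,\mathcal C(\rho))$, and hence $\mathcal C$. The same formulas hold for $S'$, so equivalent programs have equal denotations.
\end{proof}

The proof gives slightly more. Let $H$ be the Hadamard gate and $T\triangleq\diag(1,e^{\mathrm i\pi/4})$.

\begin{cor}
\label{cor:tests}
Two programs from $\Gamma$ to $\Delta$ are observationally equivalent as soon as they have the same probability of termination in the $3\cdot4^{|\Gamma|+|\Delta|}$ contexts above. Up to the name $\qr$, these contexts do not depend on the programs. In particular, full abstraction also holds for the language restricted to the gates $H$ and $T$.
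\end{cor}
\begin{proof}
Only the last claim needs an argument. The four vectors are prepared by the Clifford gates $H^2$, $HT^4H$, $H$, and $T^2H$, whose inverses are also products of $H$ and $T$.
\end{proof}

\begin{exa}
In the environment $\q$, the statements $\Disc\q$ and $\q{*}{=}X;\Disc\q$ have the same quantum operation. For $\ket\psi=\ket0$, their pairs $(c,f)$ are $(1,1)$ and $(1,0)$. In the context $B_1$ they terminate with probabilities $1$ and $1/2$.
\end{exa}

\section{Conclusion}

We have reduced the full abstraction theorem of~\cite{BPP} to two formulas. Equation~\eqref{eq:sum} writes the denotation as a sum over executions, and Equation~\eqref{eq:tests} recovers it from probabilities of termination. The treatment of loops is short because their default execution exits immediately, so that every fixed point has the same operator $P_0$. Recursive procedures need not have this property. In view of Remark~\ref{rem:bottom}, extending the semantics to them would require a further idea.

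\end{document}
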